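# Sharp Limits of Ridge-Type Variable Screening for High-Dimensional Generalized Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ridge-type estimators are used for variable screening because they are believed to find active predictors whose marginal effect is cancelled by correlation. We determine when this is possible. For a generalized linear model with Gaussian predictors, a well-conditioned covariance matrix $\Sigma$ and $n\le p^{1-\delta}$, we attach to each variable the number $I_j=\sum_\ell n(n/p)^\ell(\Sigma^{\ell+1}\beta)_j^2/\|\beta\|^2$, summed over $0\le\ell<\lceil1/\delta\rceil$. If $I_j=o(\log p)$, every ridge-type rule loses variable $j$, for every loss and every way of tuning the penalty. Under a homogeneity condition, the same holds for every rule that scores a variable from its own column, the response and $XX^\top$. Conversely, an estimator with cost $O(np)$ retains all variables with $I_j\ge C\log p$. For autocorrelated predictors with $k\ge 2$ active variables, the worst-case sample size therefore has order $p^{1-1/k}(\log p)^{1/k}$. The case $k=2$ disproves the sure screening theorem for the high-dimensional ordinary least squares projection (HOLP). We also show that the ridge estimator itself does not attain our bound, and we compute the smallest coefficient that such rules can be guaranteed to find.

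**Keywords:** Generalized Linear Models · High-Dimensional Data · Lower Bounds · Ridge Regression · Screening

## 1 Introduction

When a regression has far more predictors than observations, the analysis often begins by discarding most of them. A variable that is lost in this *screening* step cannot be recovered later. It is therefore important to know which variables a screening rule can find, especially when the predictors are correlated.

The classical rules rank variables by a marginal utility (Fan and Lv, 2008; Fan and Song, 2010; Li et al., 2012). They miss an active variable whose marginal association with the response is cancelled by other variables (Genovese et al., 2012). Iterative procedures address this by repeated fitting (Fan et al., 2009; Wang, 2009).

A second line of work aims to solve the problem in a single step. Wang and Leng (2016) rank variables by the HOLP estimator $X^\top(XX^\top)^{-1}y$ or by a ridge estimator. They state that both have the sure screening property without any condition on marginal correlations. Wang et al. (2015) and Wang et al. (2025) develop this approach further. Parzer, Filzmoser and Vana-Gür (2024) carry it to generalized linear models (GLMs), where ridge estimates drive the screening and random projection steps of their SPAR algorithm. They choose the penalty by simulation. This leaves open which variables a ridge-type estimator can find in a GLM, and how much a better loss or penalty could help.

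In this paper, we answer these questions for every well-conditioned Gaussian design and every coefficient vector, sparse or dense. The answer is given by the *screening information* $I_j$. Its first term is the squared marginal signal. Each further term applies the covariance matrix once more and pays a factor $n/p$. We prove that a ridge-type rule retains variable $j$ with probability at most $C(1+I_j)/\log p$, and we construct a ridge-type rule that retains it once $I_j\ge C\log p$.

There are three main consequences.

1. Two active variables in an autoregressive design can force $n\gtrsim\sqrt{p\log p}$. Theorems 2 and 3 of Wang and Leng (2016) are therefore false as stated.
2. For $n\le p^{2/3-\delta}$, the ridge estimator in a GLM amounts to marginal screening of a transformed response. The penalty only selects the transformation, and our rule is strictly better.
3. The smallest coefficient that can always be found is an explicit step function of $\log n/\log p$.

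The closest technical work is by Kong and Valiant (2017, 2018). They estimate spectral moments and explained variance through chains of inner products between distinct observations, combined with polynomial approximation. They also prove worst-case lower bounds for explained variance with exponents close to one. Our estimator and our use of Chebyshev polynomials adapt their ideas. Lu (2026) studies a single linear functional when $p/n$ is constant, and Ng (2004) bounds the prediction error of rotation-invariant learners. Our main contribution is the lower bound, which concerns ranking and holds for each individual pair $(\Sigma,\beta)$. It rests on a description of the conditional law of a few columns of $X$ given a Gram matrix.

Section 2 defines the screening rules and states the three theorems. Section 3 applies them, and Section 4 concludes. All proofs are in the appendices.

## 2 Method

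We first fix the model and the class of rules. We then give the lower bound, the estimator that attains it, and a description of the ridge estimator. Throughout, $[p]=\{1,\dots,p\}$, and $\|\cdot\|$ denotes the Euclidean or the spectral norm.

### 2.1 Generalized linear models

We observe independent pairs $(x_i,y_i)$, $i\in[n]$, with $x_i\sim N_p(0,\Sigma)$. Given $x_i$, the response follows an exponential dispersion family with log-partition function $b$ and strictly monotone link $g$, so that
$$g(\mathbb E[y_i\mid x_i])=\beta_0+x_i^\top\beta .$$
We assume $\beta\ne0$ and write $u=\beta/\|\beta\|$. No sparsity is assumed. The matrix $X\in\mathbb R^{n\times p}$ has rows $x_i^\top$ and columns $X_j$, and $K=XX^\top$.

Fix $\kappa>1$ and $\delta\in(0,1)$, and put $R=\lceil1/\delta\rceil$. Our standing assumption is
$$I\preceq\Sigma\preceq\kappa I,\qquad C_0\log p\le n\le p^{1-\delta}. \tag{1}$$
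Since $X$ may be multiplied by a constant, the first part only bounds the condition number. The constant $C_0$ is sufficiently large. The constants $C_0,C,c$ depend only on $\kappa$, $\delta$ and the constant $a$ introduced below, and $C,c$ may change from line to line. All statements are for sufficiently large $p$.

### 2.2 One-shot and ridge-type screening

**Definition 2.1.** Let $\omega$ be a random element and let $\zeta_1,\dots,\zeta_p$ be iid, all independent of each other and of the data.

- A *one-shot rule* computes utilities $U_j=\varphi(X_j,K,y,\omega,\zeta_j)$, with the same measurable function $\varphi$ for all $j$. It retains the $d$ variables with the largest utilities, breaking ties at random.
- The rule is of *ridge type* if $\zeta_j>0$ and $U_j=\zeta_j\|\mathcal A^\top X_j\|$ for some matrix $\mathcal A=\mathcal A(K,y,\omega)\in\mathbb R^{n\times R}$.

Every marginal utility defines a one-shot rule. So does the ridge partial correlation of Wang et al. (2025), computed from $X$.

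For any family and link, a ridge-penalized estimate lies in the row space of $X$. It thus has the form $\hat\beta=X^\top\alpha$, and the problem that determines $\alpha$ and the intercept involves only $(K,y)$. The same is true of cross-validation scores and deviance ratios. Ranking by $|\hat\beta_j|=|\alpha^\top X_j|$ is therefore of ridge type, also when these criteria select the penalty.

Further examples are HOLP, linear support vector machines, principal component regression, partial least squares, and gradient descent started at zero. Centering the columns is allowed. The weights $\zeta_j$ cover probabilistic screening: if $1/\zeta_j$ is standard exponential, the rule samples $d$ variables without replacement with probabilities proportional to $|\hat\beta_j|$.

### 2.3 Screening information

Define
$$I_j=\sum_{\ell=0}^{R-1}n\Big(\frac np\Big)^{\ell}\,(\Sigma^{\ell+1}u)_j^2 . \tag{2}$$

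A general one-shot rule could recognize a variable from the design alone, for example through an unusual variance. To exclude this, fix $a>0$ and call $j$ *typical* if at least $ap$ indices $i\ne j$ satisfy
$$|(\Sigma^\ell)_{ii}-(\Sigma^\ell)_{jj}|\le p^{-1/2}\quad\text{for all }\ell\in[R]. \tag{3}$$

**Theorem 2.2.** *Assume (1) and $d\le p^{1-\delta}$. Every ridge-type rule satisfies, for every $j\in[p]$,*
$$\mathbb P(j\text{ is retained})\le C\,\frac{1+I_j}{\log p}.$$
*If $j$ is typical, the same bound holds for every one-shot rule.*

The proof is in Appendix A. It uses only that $y$ depends on $X$ through $X\beta$, so it also covers noiseless responses. No limit is placed on computing time.

### 2.4 Proposed screening algorithm

Choose a function $h$ with $|h|\le1$, such as $\tanh$, and put
$$\vartheta=\frac{\mathbb E[h(y_1)\,x_1^\top u]}{u^\top\Sigma u}.$$
If $h$ is strictly increasing, then $\mathbb E[h(y_1)\mid x_1]$ is strictly monotone in $x_1^\top\beta$, because the family has a monotone likelihood ratio. Hence $\vartheta\neq0$. The following algorithm does not need to know the family, the link, $\Sigma$ or $\vartheta$.

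1. Form $R$ disjoint blocks $(X^{(\ell)},y^{(\ell)})$, $\ell=0,\dots,R-1$, of $n_0=\lfloor n/R\rfloor$ observations each.
2. Compute $w_0=X^{(0)\top}h(y^{(0)})/n_0$.
3. For $\ell=1,\dots,R-1$, compute $w_\ell=X^{(\ell)\top}X^{(\ell)}w_{\ell-1}/n_0$.
4. Retain the $n$ variables with the largest values of
$$U_j=\Big(\sum_{\ell=0}^{R-1}n(n/p)^\ell\,w_{\ell,j}^2\Big)^{1/2}.$$

The cost is $O(np)$, as for marginal screening. The rule is of ridge type, since $w_\ell=X^{(\ell)\top}\alpha_\ell$ with $\alpha_0=h(y^{(0)})/n_0$ and $\alpha_\ell=X^{(\ell)}X^{(\ell-1)\top}\alpha_{\ell-1}/n_0$.

**Theorem 2.3.** *Assume (1). With probability at least $1-1/p$,*
$$\max_{j\in[p]}\big|U_j-|\vartheta|\sqrt{I_j}\big|\le C\sqrt{\log p},$$
*and the algorithm retains every variable with $\vartheta^2I_j\ge C\log p$.*

The proof is in Appendix B. When $|\vartheta|$ is bounded away from zero, Theorems 2.2 and 2.3 place the boundary of ridge-type screening at $I_j\asymp\log p$, separately for each variable.

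### 2.5 The role of the ridge penalty

Consider the ridge estimator for a canonical link, fitted without an intercept:
$$\hat\beta_\lambda=\operatorname*{argmin}_{v\in\mathbb R^p}\ \sum_{i=1}^n\big\{b(x_i^\top v)-y_i\,x_i^\top v\big\}+\frac\lambda2\|v\|^2 .$$
Let $\tau=\operatorname{tr}\Sigma$, and define the transformed response $\psi\in\mathbb R^n$ by
$$(\lambda/\tau)\,\psi_i+b'(\psi_i)=y_i .$$

**Theorem 2.4.** *Assume (1), let the family be Gaussian, Bernoulli or Poisson with canonical link, and let $\lambda>0$ be deterministic.*

*(i) With probability at least $1-1/p$,*
$$\max_{j}\big|\tau\hat\beta_{\lambda,j}-X_j^\top\psi\big|\le C\|\psi\|\sqrt{\log p}\,\Big\{\sqrt{\frac np}+\frac np\big(\sqrt n+\|\psi\|\big)\Big\}.$$

*(ii) Suppose also that $n\le p^{2/3-\delta}$ and $\lambda\ge1/p$, and that $\beta_0$, $\|\beta\|$ and the dispersion stay bounded. If $(\Sigma\beta)_j=0$, then the probability that $|\hat\beta_{\lambda,j}|$ is among the $p^{1-\delta}$ largest absolute coefficients tends to zero.*

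The proof is in Appendix C. For Gaussian and Bernoulli responses, $\psi$ is proportional to $y$ and to $y-\frac12$, respectively. In the range of part (ii), the penalty thus has no first-order effect on the ranking.

For Poisson responses, $\psi_i\to\log y_i$ as $\lambda\to0$ if $y_i\ge1$, while $\psi_i\to-\infty$ if $y_i=0$. A very small penalty therefore lets the zero counts dominate. This agrees with the simulations of Parzer et al. (2024), where the penalty mattered little for binary data and small penalties were harmful for counts.

## 3 Applications

The two corollaries in this section are proved in Appendix D.

### 3.1 Autocorrelated predictors

Let $\Sigma_{ii'}=\rho^{|i-i'|}$ with $0<|\rho|<1$, rescaled by a constant to satisfy (1). Fix $k\ge2$ and $\delta\le1/(2k)$, and put
$$n^*=p^{1-1/k}(\log p)^{1/k},\qquad j=\lfloor p/2\rfloor .$$

**Corollary 3.1.** *Assume (1).*

*(i) Let $\beta_{j+t}=\binom{k-1}{t}(-1/\rho)^t$ for $0\le t\le k-1$, and let all other coefficients vanish. If $n/n^*\to0$, then every one-shot rule with $d\le p^{1-\delta}$ retains the active variable $j$ with probability tending to zero.*

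*(ii) Let $\beta$ have any $k$ fixed nonzero entries at fixed offsets from $j$, and let $|\vartheta|$ be bounded away from zero. There is a constant $C'$, independent of $n$ and $p$, such that for $n\ge C'n^*$ the algorithm of Section 2.4 retains all active variables with probability at least $1-1/p$.*

**The HOLP theorem.** Consider a Gaussian linear model with unit predictor variances, a bounded condition number, finitely many fixed nonzero coefficients and $\log p=o(n/\log n)$. Theorems 2 and 3 of Wang and Leng (2016, numbered as in arXiv:1506.01782) assert that the $n$ largest HOLP coefficients contain all active variables with probability tending to one, and likewise for ridge with a fixed penalty.

The model with $\beta_j=1$, $\beta_{j+1}=-1/\rho$ and $p=n^3$ satisfies these assumptions. By Corollary 3.1(i), the probability tends to zero. No other one-shot rule repairs the failure, whereas forward regression succeeds in this model (Wang, 2009).

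**Ensembles.** The corollary also applies to each draw of $2n$ variables with probabilities proportional to the absolute ridge coefficients, as in the screening step of SPAR. With a fixed number of draws, variable $j$ is absent from the whole ensemble with probability tending to one.

**Ridge is not optimal.** Take $k=2$ in part (i) and $n=\lfloor p^\gamma\rfloor$ with $1/2<\gamma<2/3$. The ridge estimator of Theorem 2.4 loses variable $j$ for every deterministic $\lambda\ge1/p$, while the algorithm of Section 2.4 retains it.

### 3.2 The smallest coefficient that can be guaranteed

Let $T_L$ be the Chebyshev polynomial of degree $L\ge 1$, and put
$$b_L=1\big/\,T_L\Big(\frac{\kappa+1}{\kappa-1}\Big).$$

**Corollary 3.2.** *Let $n=\lfloor p^\gamma\rfloor$ with $(L-1)/L<\gamma<L/(L+1)$, and let $\delta=1-\gamma$.*

*(i) Fix $\epsilon>0$ and let $|\vartheta|$ be bounded away from zero. For every $\Sigma$ satisfying (1) and every $\beta$, the algorithm of Section 2.4 retains all variables with $|\beta_j|\ge(b_L+\epsilon)\|\beta\|$, with probability at least $1-1/p$.*

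*(ii) There are a block-diagonal $\Sigma$ satisfying (1) and a vector $\beta$ with at most $L+1$ nonzero entries and $\beta_1=b_L\|\beta\|$, such that every one-shot rule with $d\le n$ retains variable $1$ with probability tending to zero.*

For $\kappa=10$, the boundary is about $0.82\|\beta\|$ when $\gamma<1/2$. It drops to $0.50\|\beta\|$ when $1/2<\gamma<2/3$, and to $0.27\|\beta\|$ when $2/3<\gamma<3/4$.

## 4 Conclusion

For well-conditioned Gaussian designs, the number $I_j$ determines which variables ridge-type screening can find. The Gram matrix does reveal more than marginal associations, but each further power of $\Sigma$ costs a factor $n/p$. No choice of loss or penalty avoids this cost, and a single pass through the data attains the resulting bound up to constants.

Several cases are outside our results. They do not cover covariance matrices with diverging eigenvalues, such as compound symmetry, where ridge can help by removing common factors. They do not cover iterative screening. They allow centering, and scaling by sample standard deviations within a marginal utility, but not such scaling inside the Gram matrix. Our statements about HOLP and SPAR therefore refer to predictors scaled by known constants. Extensions to these cases and to non-Gaussian designs remain open.

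## Appendix A. Proof of Theorem 2.2

We need two lemmas. We use standard concentration inequalities for Gaussian matrices and quadratic forms without further comment (Vershynin, 2018).

The first lemma describes a Gaussian matrix given a noisy version of its Gram matrix. For $A=I$ it is related to the Gaussian approximation of a corner of a random orthogonal matrix (Diaconis et al., 1992). The important feature here is the decay of the coefficients in (4).

**Lemma A.1.** *Let $H\in\mathbb R^{n\times m}$ have iid rows $N(0,A)$ with $I\preceq A\preceq\kappa I$. Let $W$ be an independent $n\times n$ standard Wishart matrix with $N$ degrees of freedom. Put $\varepsilon=\sqrt{n/N}$ and assume $m\varepsilon\le1/(64\kappa)$. Write*
$$G=HH^\top+W=O\operatorname{diag}(\sigma_1,\dots,\sigma_n)O^\top$$
*with $O$ orthogonal. There are functions $F_1,\dots,F_n$, depending on $G$, that satisfy*
$$F_r(z)=\sum_{\ell\ge0}f_{r\ell}\,z^{\ell+1},\qquad|f_{r\ell}|\le2(32\varepsilon)^\ell,\qquad\tfrac23\le F_r\le2\kappa\ \text{ on }[1,\kappa], \tag{4}$$
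*and have the following property. If the conditional law of $O^\top H$ given $G$ is replaced by independent rows $N(0,F_r(A))$, $r\in[n]$, then the law of $(G,H)$ changes by at most $32\kappa^2m^2\varepsilon^2+3e^{-n/2}$ in total variation.*

*Proof.* **The spectrum of $G$.** With probability at least $1-3e^{-n/2}$, the eigenvalues of $W/N$ lie in $[(1-2\varepsilon)^2,(1+2\varepsilon)^2]$ and
$$\|H\|^2\le\kappa(\sqrt m+2\sqrt n)^2\le10\kappa mn\le\varepsilon N .$$
In that case $|\sigma_r/N-1|\le6\varepsilon$ for all $r$. If $G$ violates this inequality, we set $F_r(z)=z$.

From now on, fix a $G$ that satisfies it. Put $\nu=N-n-1$ and $t_r=\nu/\sigma_r-1$. Then $|t_r|\le7\varepsilon$ and $\sigma_r\ge N/2$.

**Construction of $F_r$.** For complex $z,\mu$ with $|z|<1/(32\varepsilon)$ and $|\mu|\le\varepsilon$, define
$$F_r(z,\mu)=\frac{z}{1+z\,(t_r+\mu)/(1-\mu)},\qquad\Psi(z,\mu)=\sum_{r=1}^n\frac{F_r(z,\mu)}{\sigma_r}.$$
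The denominator of $F_r$ is within $1/2$ of one. Hence $|F_r|\le2|z|$ and $|\Psi|\le\varepsilon/8$.

By Rouché's theorem, $\mu-\Psi(z,\mu)$ has exactly one zero $\mu(z)$ in $|\mu|<\varepsilon$, and this zero is simple. It is thus holomorphic in $z$, and by uniqueness it is real for real $z$. Set $F_r(z)=F_r(z,\mu(z))$. Cauchy's estimate for $F_r(z)/z$ gives the coefficient bound in (4). On $[1,\kappa]$ we have $F_r(z)/z\in[2/3,2]$, which gives the last part of (4).

**The conditional law.** After rotating rows and columns, we may assume $O=I$ and $A=\operatorname{diag}(a_1,\dots,a_m)$. The Wishart density is proportional to $\det(W)^{\nu/2}e^{-\operatorname{tr}W/2}$ on the positive definite cone. With $M=H^\top G^{-1}H$, the density of $H$ given $G$ is therefore proportional to
$$\exp\Big\{-\tfrac12\operatorname{tr}\big(H(A^{-1}-I)H^\top\big)-\tfrac\nu2\Phi(M)\Big\},$$
where $\Phi(M)=-\log\det(I-M)$ for $M\prec I$ and $\Phi(M)=\infty$ otherwise.

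Let $M_0=\operatorname{diag}(\mu(a_1),\dots,\mu(a_m))$. Since $\Phi$ is convex,
$$\Phi(M)=\Phi(M_0)+\operatorname{tr}\big((I-M_0)^{-1}(M-M_0)\big)+\mathcal R(M),\qquad\mathcal R\ge0 .$$
Dropping $\mathcal R$ leaves a Gaussian law $\pi$ with independent entries. The entry $H_{ri}$ has precision
$$\frac1{a_i}-1+\frac{1+t_r}{1-\mu(a_i)}=\frac1{F_r(a_i)} .$$
So $\pi$ is the law in the statement.

The true conditional law has density $e^{-\nu\mathcal R/2}/\mathbb E_\pi e^{-\nu\mathcal R/2}\ge e^{-\nu\mathcal R/2}$ with respect to $\pi$. Its total variation distance from $\pi$ is thus at most $\mathbb E_\pi[1-e^{-\nu\mathcal R/2}]$.

If $\|M-M_0\|_F\le1/4$, all matrices on the segment from $M_0$ to $M$ have norm at most $1/2$. Taylor's formula then gives $\mathcal R(M)\le2\|M-M_0\|_F^2$. Since $\nu\ge16$, it follows that for every $M$,
$$1-e^{-\nu\mathcal R(M)/2}\le\nu\|M-M_0\|_F^2 .$$
The equation $\mu(a_i)=\Psi(a_i,\mu(a_i))$ says that $\mathbb E_\pi M=M_0$. Under $\pi$, each entry of $M$ has variance at most $2n(2\kappa)^2/(N/2)^2$. Hence $\nu\,\mathbb E_\pi\|M-M_0\|_F^2\le32\kappa^2m^2\varepsilon^2$. ∎

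The second lemma transfers this description to an arbitrary $\Sigma$. For unit vectors $u_0,\dots,u_s\in\mathbb R^p$ with $s\ge1$, put
$$\Delta=\sum_{\ell=0}^{R-1}\Big(\frac np\Big)^\ell\sum_{0\le i<i'\le s}(u_i^\top\Sigma^{\ell+1}u_{i'})^2+s^2\Big(\frac np\Big)^R,$$
$$\Delta^*=\Delta+\sum_{\ell=0}^{R-1}\Big(\frac np\Big)^\ell\sum_{i=2}^s\big(u_i^\top\Sigma^{\ell+1}u_i-u_1^\top\Sigma^{\ell+1}u_1\big)^2 .$$

**Lemma A.2.** *Assume $I\preceq\Sigma\preceq\kappa I$, $s^2n/p\le c$ and $\Delta\le c$, and write $\xi_i=Xu_i$. On an extended probability space there is a random element $\mathcal S$ that determines $K$ and has the following property. If $\mathbb P$ is the law of $(\mathcal S,\xi_0,\dots,\xi_s)$, then there are laws $\tilde{\mathbb P}$ and $\mathbb Q$ with*
$$\mathrm{TV}(\mathbb P,\tilde{\mathbb P})\le Cs^2n/p+3e^{-n/2},\qquad\mathrm{KL}(\tilde{\mathbb P}\,\|\,\mathbb Q)\le Cn\Delta .$$
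*Under $\mathbb Q$ and given $\mathcal S$, the vectors $\xi_0,\dots,\xi_s$ are independent and centered Gaussian, with covariance matrices between $\frac23I$ and $2\kappa I$. If $\Delta$ is replaced by $\Delta^*$ throughout, then $\xi_1,\dots,\xi_s$ can be given the same covariance matrix.*

*Proof.* **A Krylov subspace.** Let the columns of $T$ be an orthonormal basis of
$$\operatorname{span}\{\Sigma^\ell u_i:0\le\ell\le R,\ 0\le i\le s\}.$$
Its dimension is $m\le(R+1)(s+1)$. Complete $T$ to an orthogonal matrix $(T,T_\perp)$, and put
$$H=XT,\qquad A=T^\top\Sigma T,\qquad\bar u_i=T^\top u_i,\qquad\Gamma=A^{-1}T^\top\Sigma T_\perp .$$
Then $\xi_i=H\bar u_i$ and $I\preceq A\preceq\kappa I$.

By induction, $TA^\ell\bar u_i=\Sigma^\ell u_i$ for $\ell\le R$. For $\ell<R$, this gives $\Gamma^\top A^{\ell+1}\bar u_i=T_\perp^\top\Sigma^{\ell+1}u_i=0$. Let the columns of $B$ be an orthonormal basis of the column space of $\Gamma$. For $0\le\ell<R$ we obtain
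$$\bar u_i^\top A^{\ell+1}\bar u_{i'}=u_i^\top\Sigma^{\ell+1}u_{i'},\qquad B^\top A^{\ell+1}\bar u_i=0 . \tag{5}$$

**An independent Wishart summand.** The matrix $XT_\perp-H\Gamma$ is independent of $H$. Its rows are iid Gaussian with covariance $(T_\perp^\top\Sigma^{-1}T_\perp)^{-1}\succeq I$. We may therefore write
$$XT_\perp=V+Z,\qquad V=H\Gamma+Y,$$
where $H,Y,Z$ are independent and $Z$ has iid standard normal entries.

Put $N=p-m-n\ge p/2$. Since $V$ has rank at most $n$, we can choose an orthogonal matrix $(J_1,J_2)$, as a measurable function of $V$, such that $J_2$ has $N$ columns and $VJ_2=0$. Given $(H,Y)$, the matrices $Z_1=ZJ_1$ and $Z_2=ZJ_2$ are independent and standard normal. So $H,Y,Z_1,Z_2$ are independent, and
$$K=G+(VJ_1+Z_1)(VJ_1+Z_1)^\top,\qquad G=HH^\top+Z_2Z_2^\top .$$
Because $H\Gamma=HBB^\top\Gamma$, the matrix $K$ is a function of
$$\mathcal S=(G,HB,Y,Z_1).$$

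**The two laws.** Let $\tilde{\mathbb P}$ be obtained by the replacement in Lemma A.1, with $(Y,Z_1)$ unchanged. This gives the total variation bound.

Under $\tilde{\mathbb P}$ and given $G$, the rows of $O^\top(HB,\xi_0,\dots,\xi_s)$ are independent and centered Gaussian, with covariance matrices
$$C_r=(B,\bar u_0,\dots,\bar u_s)^\top F_r(A)\,(B,\bar u_0,\dots,\bar u_s).$$
Define $\mathbb Q$ by replacing $C_r$ with the block-diagonal matrix
$$D_r=\operatorname{diag}\big(B^\top F_r(A)B,\ \bar u_0^\top F_r(A)\bar u_0,\ \dots,\ \bar u_s^\top F_r(A)\bar u_s\big).$$
By (4), $\frac23I\preceq D_r\preceq2\kappa I$, so $\mathbb Q$ has the stated structure.

Also by (4), the tail $\sum_{\ell\ge R}f_{r\ell}A^{\ell+1}$ has norm at most $C(n/p)^{R/2}$. Applying (5) to the terms with $\ell<R$ gives $\|C_r-D_r\|_F^2\le C\Delta$.

For small $c$, the eigenvalues $\eta$ of $D_r^{-1/2}(C_r-D_r)D_r^{-1/2}$ lie in $[-\frac12,\frac12]$. Thus
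$$\mathrm{KL}\big(N(0,C_r)\,\|\,N(0,D_r)\big)=\frac12\sum_\eta\{\eta-\log(1+\eta)\}\le\frac12\sum_\eta\eta^2\le C\Delta .$$
Summing over $r$ and averaging over $G$ proves the bound on the divergence.

For the last claim, put $\bar u_1^\top F_r(A)\bar u_1$ in each of the last $s$ diagonal positions of $D_r$. The same calculation gives $\|C_r-D_r\|_F^2\le C\Delta^*$. ∎

*Proof of Theorem 2.2.* We may assume $I_j\le\log p$, since otherwise the bound is trivial.

**Choice of competitors.** For a ridge-type rule, let $\mathcal N=[p]\setminus\{j\}$. For a general one-shot rule and typical $j$, let $\mathcal N$ be the set of indices $i\ne j$ satisfying (3), and read $\Delta^*$ for $\Delta$ below.

Put $s=\lfloor p^{\delta/4}\rfloor$ and draw $i_2,\dots,i_s$ uniformly from $\mathcal N$ without replacement. With $e_i$ the standard basis vectors, let
$$(u_0,u_1,\dots,u_s)=(u,e_j,e_{i_2},\dots,e_{i_s}).$$

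The pair $(u_0,u_1)$ contributes exactly $I_j$ to $n\Delta$. For any unit vector $v$, we have $\sum_i(e_i^\top\Sigma^\ell v)^2\le\kappa^{2\ell}$. Each other pair thus contributes at most $Cn/p$ on average. By (3), the additional terms in $n\Delta^*$ sum to at most $Csn/p$. Moreover, $n(n/p)^R\le p^{-\delta}$.

Since only $d$ variables are retained, $\sum_{r=2}^s\mathbb P(i_r\text{ is retained})$ has average at most $sd/|\mathcal N|$. We can therefore fix $i_2,\dots,i_s$ such that
$$n\Delta\le I_j+Cp^{-\delta/2},\qquad\sum_{r=2}^s\mathbb P(i_r\text{ is retained})\le Cp^{-\delta/2}.$$
As $n\ge C_0\log p$, we have $\Delta\le c$, and Lemma A.2 applies.

Extend its three laws by generating $y$ from $\xi_0$ and adding $\omega$, the $\zeta_i$ and the tie-breaking variables. The same kernel is used for all three laws, so the bounds on total variation and divergence are preserved.

Let $\mathcal E$ be the event that $j$ is ranked ahead of $i_2,\dots,i_s$. If $j$ is retained and $\mathcal E$ fails, then some $i_r$ is retained. Hence
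$$\mathbb P(j\text{ is retained})\le\tilde{\mathbb P}(\mathcal E)+Cp^{-\delta/2}+3e^{-n/2}. \tag{6}$$

**The probability of $\mathcal E$ under $\mathbb Q$.** Condition on $(\mathcal S,\xi_0,y,\omega)$. In the typical case, the $s$ utilities are iid, so $\mathbb Q(\mathcal E)=1/s$. The conditional probability is also $1/s$ for a ridge-type rule when $\mathcal A=0$.

Suppose the rule is of ridge type and $\mathcal A\neq0$. The $s$ utilities are independent and almost surely distinct. A seminorm of a centered Gaussian vector increases stochastically with its covariance matrix (Anderson, 1955). The probability of $\mathcal E$ can thus only increase if $\xi_1$ is given covariance $2\kappa I$ and $\xi_2,\dots,\xi_s$ are given covariance $\frac23I$.

Only the projections on the column space of $\mathcal A$ matter, and this space has dimension at most $R$. On it, the likelihood ratio of $N(0,2\kappa I)$ to $N(0,\frac23I)$ has a bounded moment of order $1+1/(3\kappa)$. If all $s$ covariance matrices were $\frac23I$, the probability would be $1/s$. Hölder's inequality therefore gives
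$$\mathbb Q(\mathcal E)\le Cs^{-1/(3\kappa+1)} .$$

**Change of measure.** In both cases, $\log(1/\mathbb Q(\mathcal E))\ge c\log p$. The data processing inequality for the indicator of $\mathcal E$ yields
$$\tilde{\mathbb P}(\mathcal E)\le\frac{\mathrm{KL}(\tilde{\mathbb P}\,\|\,\mathbb Q)+\log2}{\log(1/\mathbb Q(\mathcal E))}\le C\,\frac{1+I_j}{\log p}.$$
Together with (6), this proves the theorem. ∎

## Appendix B. Proof of Theorem 2.3

Gaussian regression on $x_1^\top u$ gives $\mathbb E[h(y_1)x_1]=\vartheta\Sigma u$. The Cauchy–Schwarz inequality gives $|\vartheta|\le1$. Put
$$\eta_0=w_0-\vartheta\Sigma u,\qquad\eta_\ell=w_\ell-\Sigma w_{\ell-1}\quad(\ell\ge1).$$

Block $\ell$ is independent of $w_{\ell-1}$. With probability at least $1-Ce^{-cn}$, we thus have $\|X^{(\ell)}\|\le C\sqrt p$ for all $\ell$, and $\|X^{(\ell)}w_{\ell-1}\|\le C\sqrt n\,\|w_{\ell-1}\|$ for all $\ell\ge1$. Since $\|h(y^{(0)})\|\le\sqrt n$, induction gives
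$$\|w_\ell\|\le C(p/n)^{(\ell+1)/2}.$$

Fix a vector $v$. Then $v^\top\eta_0$ is an average of $n_0$ centered iid variables with sub-Gaussian norm at most $C\|v\|$. Given $w_{\ell-1}$, the quantity $v^\top\eta_\ell$ is an average of $n_0$ centered iid variables with sub-exponential norm at most $C\|v\|\|w_{\ell-1}\|$.

Apply Bernstein's inequality to the $Rp$ vectors $v=\Sigma^te_j$ with $0\le t<R$. With total probability at least $1-1/p$, for all $j$ and all $0\le t,r<R$,
$$|e_j^\top\Sigma^t\eta_r|\le C(p/n)^{r/2}\sqrt{(\log p)/n}.$$
By telescoping, $w_\ell-\vartheta\Sigma^{\ell+1}u=\sum_{r=0}^\ell\Sigma^{\ell-r}\eta_r$. Hence
$$\sqrt n\,(n/p)^{\ell/2}\,\big|w_{\ell,j}-\vartheta(\Sigma^{\ell+1}u)_j\big|\le C\sqrt{\log p}.$$
The triangle inequality in $\mathbb R^R$ now gives $|U_j-|\vartheta|\sqrt{I_j}|\le C_1\sqrt{\log p}$ for all $j$. We may take $C_1^2\ge R\kappa^{2R}$.

If $U_i>2C_1\sqrt{\log p}$, then $I_i>C_1^2\log p$. Since $\sum_iI_i\le R\kappa^{2R}n$, at most $n$ variables have this property, and all of them are retained. Every $j$ with $\vartheta^2I_j>9C_1^2\log p$ is among them. ∎

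## Appendix C. Proof of Theorem 2.4

*Proof of (i).* Put $E=K/\tau-I$. With probability at least $1-1/(2p)$,
$$\|E\|\le C\sqrt{n/p}\le\tfrac12,\qquad\max_j\|X_j\|\le C\sqrt n,\qquad\max_{i,j}|X_{ij}|\le C\sqrt{\log p}.$$

**A bilinear bound.** Let $v,w$ be unit vectors that are functions of $(X_j,y)$. We claim that, with probability at least $1-p^{-3}$,
$$|v^\top Ew|\le C\big(n+\sqrt{p\log p}\big)/p. \tag{7}$$

Write $X=Z\Sigma^{1/2}$, and let $\Pi$ be the orthogonal projection on $\operatorname{span}(\Sigma^{1/2}e_j,\Sigma^{1/2}u)$. With an independent copy $Z^\circ$ of $Z$, the matrix
$$\tilde Z=Z(I-\Pi)+Z^\circ\Pi$$
is standard normal and independent of $(v,w)$. With the stated probability,

- $|v^\top\tilde Z\Sigma\tilde Z^\top w-\tau\,v^\top w|\le C\sqrt{p\log p}$,
- $\|(Z-Z^\circ)\Pi\|\le C\sqrt n$,
- $\|\Pi\Sigma\tilde Z^\top v\|+\|\Pi\Sigma\tilde Z^\top w\|\le C\sqrt{\log p}$.

Substituting $Z=\tilde Z+(Z-Z^\circ)\Pi$ in $v^\top Z\Sigma Z^\top w$ and dividing by $\tau\ge p$ proves (7).

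**Expansion of the estimator.** Put $q=\tau/\lambda$ and $\theta=q\{y-b'(X\hat\beta_\lambda)\}$. The first-order condition gives $\tau\hat\beta_\lambda=X^\top\theta$, and so $X\hat\beta_\lambda=\theta+E\theta$.

Let $\Theta(y,t)$ be the root of $\Theta/q+b'(\Theta+t)=y$. Then $\theta_i=\Theta(y_i,(E\theta)_i)$ and $\psi_i=\Theta(y_i,0)$. All three families satisfy $|b'''|\le b''$, so
$$\partial_t\Theta=-\frac{qb''}{1+qb''}\in[-1,0],\qquad\partial_t^2\Theta=-\frac{qb'''}{(1+qb'')^3}\in[-1,1].$$
The first bound gives $\|\theta-\psi\|\le\|E\|\|\theta\|$. Hence $\|\theta\|\le2\|\psi\|$ and $\|\theta-\psi\|\le2\|E\|\|\psi\|$.

Let $D=\operatorname{diag}(\partial_t\Theta(y_i,0))$, which depends only on $y$. Taylor's formula gives $\theta-\psi=DE\theta+r$ with $\|r\|_1\le\|E\theta\|^2/2$. Therefore
$$\tau\hat\beta_{\lambda,j}-X_j^\top\psi=(DX_j)^\top E\psi+(DX_j)^\top E(\theta-\psi)+X_j^\top r .$$
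By (7), the first term is at most $C\sqrt n\,\|\psi\|(n+\sqrt{p\log p})/p$ in absolute value. The second is at most $C\sqrt n\,(n/p)\|\psi\|$, and the third is at most $C\sqrt{\log p}\,(n/p)\|\psi\|^2$. A union bound over $j$ completes the proof. ∎

*Proof of (ii).* We first show that $|\psi_i|\le|y_i|+\log(1+q)$. For Gaussian responses and positive counts, $|\psi_i|\le|y_i|$. In the remaining cases, $e^{|\psi_i|}-1\le|\psi_i|e^{|\psi_i|}\le q$.

Since $q\le\kappa p^2$ and $\mathbb Ey_1^2$ is bounded, $\|\psi\|=O_P(\sqrt n\log p)$. Also, $\psi\ne0$ with probability tending to one. With $z=X^\top\psi/\|\psi\|$, part (i) gives
$$\max_i\big|\tau\hat\beta_{\lambda,i}/\|\psi\|-z_i\big|=o_P(1).$$
As $(\Sigma\beta)_j=0$, the column $X_j$ is independent of $y$. Thus $z_j=O_P(1)$.

Given $(Xu,y)$, the vector $z$ is Gaussian. Its covariance matrix $\Sigma_u$ satisfies
$$v^\top\Sigma_uv=\min_t\,(v-tu)^\top\Sigma(v-tu)\ge v^\top(I-uu^\top)v .$$
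So we may write $z=\tilde z+\xi-u\,u^\top\xi$, where $\xi$ is standard normal and independent of $\tilde z$. In particular, $|z_i|\ge|\tilde z_i+\xi_i|-|u^\top\xi|$.

Given $\tilde z$, the events $|\tilde z_i+\xi_i|\ge\sqrt{\delta\log p}$ are independent, and each has probability at least $cp^{-\delta/2}/\sqrt{\log p}$. With probability tending to one, more than $p^{1-\delta}$ of them occur, and all the corresponding variables are ranked ahead of $j$. ∎

## Appendix D. Proofs of the corollaries

*Proof of Corollary 3.1.* Rescaling $\Sigma$ changes $I_j$ by a bounded factor, so we compute with $\Sigma_{ii'}=\rho^{|i-i'|}$. Let $\Sigma_\infty$ be the same matrix indexed by $\mathbb Z$. For $t\ge0$ and $\ell\ge1$,
$$(\Sigma_\infty^\ell)_{0t}=\frac1{2\pi\mathrm i}\oint_{|z|=1}\frac{(1-\rho^2)^\ell\,z^{t+\ell-1}}{(z-\rho)^\ell(1-\rho z)^\ell}\,dz=\rho^tP_\ell(t).$$
The only pole inside the circle is $\rho$, and it has order $\ell$. Hence $P_\ell$ is a polynomial of degree exactly $\ell-1$.

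Let $\ell\le R$ and $p/4\le i\le3p/4$. The entries $(\Sigma^\ell)_{ii'}$ and $(\Sigma_\infty^\ell)_{ii'}$ differ by a sum over paths of $\ell$ steps that leave $[p]$. Each such path has a step of length at least $p/(4R)$, so the difference is exponentially small in $p$. In particular, $j$ is typical.

(i) Up to an exponentially small error,
$$(\Sigma^\ell\beta)_j=\sum_{t=0}^{k-1}(-1)^t\binom{k-1}{t}P_\ell(t).$$
This difference of order $k-1$ vanishes for $\ell\le k-1$. Hence $I_j\le Cn^k/p^{k-1}+o(1)=o(\log p)$, and Theorem 2.2 applies.

(ii) Let $i$ be active. Consider the signed measure that puts mass $\beta_{i'}\rho^{|i'-i|}$ at the point $|i'-i|$, for each active $i'$. It has at most $k$ atoms, and its atom at zero is nonzero. It therefore cannot annihilate all polynomials of degree at most $k-1$, and these are spanned by $P_1,\dots,P_k$.

So $(\Sigma^\ell\beta)_i$ has a nonzero limit for some $\ell\le k\le R$. It follows that $I_i\ge c'n^k/p^{k-1}$ for a constant $c'>0$, and Theorem 2.3 applies. ∎

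*Proof of Corollary 3.2.* Here $R=L+1$. The polynomial
$$q(z)=b_L\,T_L\Big(\frac{\kappa+1-2z}{\kappa-1}\Big)$$
satisfies $q(0)=1$ and $|q|\le b_L$ on $[1,\kappa]$.

(i) If $|u_j|\ge b_L+\epsilon$, then $|u_j-(q(\Sigma)u)_j|\ge\epsilon$. This difference is a fixed linear combination of $(\Sigma^\ell u)_j$, $\ell\in[L]$. Hence $I_j\ge c\epsilon^2n^L/p^{L-1}$, which grows like a positive power of $p$. Theorem 2.3 applies.

(ii) Let $z_0<\dots<z_L$ be the points of $[1,\kappa]$ at which $q$ alternates between $b_L$ and $-b_L$. Let $l_0,\dots,l_L$ be their Lagrange polynomials, and put $\nu_i=b_L\,l_i(0)$. Interpolation of monomials gives
$$\sum_i\nu_i=b_L,\qquad\sum_i\nu_iz_i^\ell=0\quad(\ell\in[L]).$$
The numbers $l_i(0)$ alternate in sign, because $0$ lies outside $[1,\kappa]$. Hence $\sum_i|\nu_i|=|\sum_il_i(0)q(z_i)|=|q(0)|=1$.

Choose an orthonormal basis $v_0,\dots,v_L$ of $\mathbb R^{L+1}$ with $e_1^\top v_i=\sqrt{|\nu_i|}$. Let $\Sigma$ consist of $\lfloor p/(L+1)\rfloor$ diagonal blocks equal to $\sum_iz_iv_iv_i^\top$, padded with an identity block. Let
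$$\beta=\sum_i\operatorname{sign}(\nu_i)\sqrt{|\nu_i|}\,v_i$$
on the first block, and let $\beta$ vanish elsewhere.

Then $\|\beta\|=1$, $\beta_1=b_L$, and $(\Sigma^\ell\beta)_1=0$ for $\ell\in[L]$. Consequently $I_1\le Cn^{L+1}/p^L\to0$. Variable $1$ is typical, because the first coordinate of every other full block satisfies (3). Theorem 2.2 completes the proof. ∎
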